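# The Oppenheimer–Volkoff limit for nakedly singular stars. A radial stability condition at large radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static barotropic stars with a negative central mass are considered. The boundary of radial stability at large radii is found in closed form for asymptotically polytropic matter with low-pressure adiabatic index $\gamma>4/3$, whatever its behaviour at high pressure. The masses of radially stable stars are bounded if and only if $\gamma\ge2$. In particular, the ideal neutron gas has no maximum stable mass once the singularity is admitted. Stability is also decided exactly for a singular counterpart of Buchdahl's gaseous star, which gives causal, radially stable stars with light rings and $M/R=16/41$. The singular incompressible star is shown to be radially stable for some arbitrarily large masses with $M/R$ arbitrarily close to $1/2$.

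## 1 Introduction

The Tolman–Oppenheimer–Volkoff (TOV) equations have solutions whose mass function is negative at the centre [2–4]. Their structure was analysed in [5, 6]. Bratek, Jałocha and Woszczyna [1] proved that a barotropic pressure continuous at such a centre must satisfy $\rho+p=0$ there, and they gave the incompressible solution in terms of elliptic integrals. A polytrope cannot reach the centre in this way, so it forms a shell around an empty cavity containing the singularity.

One motivation in [1] is that these equilibria can be heavier than the Oppenheimer–Volkoff limit. Whether the heavy ones are stable was not examined there. A preliminary discussion of stability is given in [6], and radiation atmospheres are treated in [7].

The closest work is that of Laguna [8, 9], who named the shells *singustars* and computed their radial modes numerically for the polytrope $\rho=p+\sqrt{p/K}$. He found stability only for $M\lesssim0.63\sqrt K$ and $M/R\lesssim0.25$. His marginal curve ends at $M\simeq0.627\sqrt K$ as $M/R\to0$, and none of his stable models has a light ring. Other equations of state were left open.

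In Sec. 2 the question of a maximum mass is settled for general matter with $p\sim K\rho^\gamma$ at low pressure and $\gamma>4/3$. The stability boundary at large radii is
$$M\sim c_\gamma\sqrt K\,R^{2-\gamma}$$
with an explicit constant $c_\gamma$. The index $\gamma=2$ is therefore the borderline case, and $c_2=\sqrt{\pi/8}=0.6266\ldots$ explains the number found in [8]. In Sec. 3 two exact families are studied. The first shows that light rings are compatible with causality and radial stability. The second is the star of [1].

Throughout, $G=c=1$, and stability means linear stability against radial perturbations. Nonradial stability is not claimed. Infinitely thin fluid shells, whose radial theory is given in [10], are in fact known to be nonradially unstable [11].

## 2 The stability condition at large radii

Let $l$ be the proper radial distance, and let a dot denote $d/dl$. In the fluid the metric is written as
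$$ds^2=-b^2N^2dt^2+dl^2+r^2d\Omega^2,\qquad \dot r=u=\sqrt{1-2m/r},$$
where
$$b=\sqrt{1-2M/R},\qquad N=e^{-h},\qquad h=\int_0^p\frac{dp}{\rho+p}.$$
With $z=\dot N/N$, the TOV equations read
$$\dot p=-(\rho+p)z,\qquad 2ruz=1-u^2+8\pi r^2p,\qquad \dot u=uz-4\pi r(\rho+p).\tag{2.1}$$

A *singustar* is a solution with $u>0$ on an interval $0<A\le r\le R$, such that $p>0$ inside, $p=0$ at both ends, and
$$m(A)=-\mu<0<M=m(R).$$
It is continued by Schwarzschild vacua of masses $-\mu$ and $M$. Near $r=R$ one can use $h$ as the independent variable. Picard's theorem then shows that $(M,R)$ determines a unique inward solution.

For a displacement $\xi=Nr^{-2}\zeta e^{i\omega t}$, Chandrasekhar's variational principle [12] gives the lowest squared frequency as
$$\omega_0^2=b^2\inf_\zeta\frac{Q[\zeta]}{I[\zeta]},\qquad I=\int\frac{N(\rho+p)}{r^2u^2}\,\zeta^2\,dl,$$
$$Q=\int\frac{N^3}{r^2u^2}\Big[\Gamma p\,\dot\zeta^2-(\rho+p)\Big(z^2+\frac{4uz}{r}-8\pi p\Big)\zeta^2\Big]dl.\tag{2.2}$$
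Here $\Gamma=(\rho+p)p^{-1}dp/d\rho$. This is the quotient used in [8]. Both surfaces are free, so the infimum runs over all nonzero Lipschitz functions. By Birkhoff's theorem no condition is needed at the singularity. The star is called *stable* if $\omega_0^2>0$ and *unstable* if $\omega_0^2<0$.

It is useful to replace Bondi's variables $m/r$ and $r^2p$ [13] by an amplitude $S>0$ and an angle $|\varphi|\le\pi/2$:
$$rz=S\sin\varphi,\qquad r\sqrt{8\pi p}=S\cos\varphi,\qquad C=\sqrt{1+S^2}.\tag{2.3}$$
At the outer surface $\varphi=\pi/2$ and $S=S_0:=M/(bR)$. At the inner surface $\varphi=-\pi/2$. As shown in the Appendix,
$$u=C-S\sin\varphi,\qquad \frac{\dot S}{S}=\frac{C\cos2\varphi}{r},\qquad \dot\varphi=\frac{\Xi\cos\varphi}{r},\tag{2.4}$$
where
$$\Xi=\frac{S(\rho+3p)}{2p}-2C\sin\varphi .$$

Now put $\zeta=Ef$, with $E=\exp\big(-\int_r^R4\,dr/(\Gamma r)\big)$. The Appendix also shows that
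$$Q=\int\frac{N^3E^2}{r^2u^2}\Big[\Gamma p\,\dot f^2+\frac{V}{r^2}f^2\Big]dl,\tag{2.5}$$
where
$$V=\Big(12-\frac{16}{\Gamma}\Big)pu^2-8pu\,rz-(\rho+p)S^2 .$$

The matter is assumed to satisfy the following condition.

**(E)** The function $\rho(p)$ is positive and $C^1$ on an interval $0<p<p_{\max}\le\infty$, with $d\rho/dp>0$. For some $0\le\nu<3/4$, as $p\to0$, the ratio $\rho/p^\nu$ has a positive finite limit and $1/\Gamma\to\nu$.

Put $\gamma=1/\nu$. For $\nu>0$, define $K$ by $\rho\sim(p/K)^\nu$. The case $\gamma=\infty$ describes self-bound matter. No causality or growth condition is imposed at high pressure. Define
$$\Theta=4\pi R^2\,\rho\Big(\frac{M^2}{8\pi R^4}\Big),\qquad \Theta_\gamma=(3-4\nu)\int_{-1}^1(1-x^2)^{1-\nu}dx,\tag{2.6}$$
where the bracket after $\rho$ contains its argument.

**Theorem 1.** *Assume (E). Consider a sequence of pairs $(M,R)$ with $0<2M<R$ and $R\to\infty$. If $\gamma<2$, suppose also that $\inf M>0$.*

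*(a) If $\Theta$ is bounded, then all but finitely many of the pairs define singustars, and*
$$\Theta\,\frac{R^4}{M^2}\,\omega_0^2=\Theta_\gamma-\Theta+o(1).\tag{2.7}$$

*(b) If $\Theta\to\infty$, then all but finitely many singustars in the sequence are unstable.*

For finite $\gamma$ one has $\Theta/\Theta_\gamma=(1+o(1))(M/M_c)^{2/\gamma}$, where
$$M_c(R)=\sqrt{8\pi K}\,\Big(\frac{\Theta_\gamma}{4\pi}\Big)^{\gamma/2}R^{2-\gamma}.\tag{2.8}$$
Along the sequences of the theorem, the stars are thus eventually stable if $\limsup M/M_c<1$, and eventually unstable if $\liminf M/M_c>1$.

*Proof.* Estimates below are uniform in the position and along the sequence. The symbol $\asymp$ means that a ratio lies between two positive constants. Put
$$p_0=\frac{S_0^2}{8\pi R^2}=\frac{M^2}{8\pi b^2R^4}.$$
It suffices to argue along subsequences, so it may be assumed that either $p_0\to0$ or $p_0\ge p_*>0$.

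*Step 1: the equilibrium when $p_0\to0$.* Let $\rho_0=\rho(p_0)$ and $C_0=\sqrt{1+S_0^2}$. The quantity
$$\varepsilon=\frac{C_0\,p_0}{S_0\,\rho_0}$$
tends to zero. This is immediate if $S_0$ stays away from zero. If $S_0\to0$, then $S_0\sim M/R$ and $\varepsilon\asymp M^{1-2\nu}R^{4\nu-3}$. For $\nu>1/2$ this tends to zero because $\inf M>0$. For $\nu\le1/2$ it is at most $R^{2\nu-2}$, because $M<R$.

Integrate inwards for as long as $p>0$, $|\ln(S/S_0)|\le1$ and $|\ln(r/R)|\le1$. In this range $p\asymp p_0\cos^2\varphi$, and (E) gives $\rho\asymp\rho_0\cos^{2\nu}\varphi$. Hence
$$\frac{Cp}{S\rho}=O(\varepsilon\cos^{2-2\nu}\varphi),\qquad \Xi=\frac{S\rho}{2p}\,(1+O(\varepsilon)).$$
So $\varphi$ is strictly monotone and can serve as a coordinate. Since $u\le2C$, (2.4) gives
$$\Big|\frac{d\ln S}{d\varphi}\Big|+\Big|\frac{d\ln r}{d\varphi}\Big|\le\frac{3C}{\Xi\cos\varphi}=O(\varepsilon\cos^{1-2\nu}\varphi).$$
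The right side is integrable over $(-\pi/2,\pi/2)$. Both logarithms are therefore $O(\varepsilon)$, and the assumed bounds are never reached.

As $u\ge C-S>0$, the solution continues to $\varphi=-\pi/2$. There $p=0$ and $u=C+S>1$, so $m<0$. The solution is thus a singustar. The quantities $S/S_0$, $r/R$, $N$ and $E$ tend to $1$ uniformly, and
$$p\sim p_0\cos^2\varphi,\qquad \rho\sim\rho_0\cos^{2\nu}\varphi,\qquad \frac{dl}{d\varphi}\sim d\cos^{1-2\nu}\varphi,\tag{2.9}$$
where $d=2Rp_0/(S_0\rho_0)\le2\varepsilon R$.

*Step 2: proof of (a).* Boundedness of $\Theta$ implies $\nu>0$ and $M/R=O(R^{1-\gamma})\to0$. Hence $p_0\to0$ and Step 1 applies. Moreover $S_0\sim M/R$, $u\to1$, $rz\to0$ and
$$\rho_0S_0^2=8\pi R^2\rho_0p_0\sim2\Theta p_0 .$$
Substituting (2.9) in $Q$ and $I$ gives
$$Q=\frac{p_0d}{R^4}\int\Big[(\gamma+o(1))\frac{R^2}{d^2}\cos^{1+2\nu}\!\varphi\;f_\varphi^2+vf^2\Big]d\varphi,$$
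$$I=\frac{\rho_0d}{R^2}\int(1+o(1))\cos\varphi\,f^2d\varphi,$$
with
$$v=4(3-4\nu)\cos^{3-2\nu}\varphi-(2\Theta+o(1))\cos\varphi .$$
Note that $v=O(\cos\varphi)$ and $\int v\,d\varphi=4(\Theta_\gamma-\Theta)+o(1)$.

Let $J=\int\cos^{1+2\nu}\varphi\,f_\varphi^2\,d\varphi$. The Cauchy–Schwarz inequality gives $|f(\varphi)-f(0)|^2=O(J\cos^{-2\nu}\varphi)$. Therefore
$$\int\cos\varphi\,|f-f(0)|^2d\varphi=O(J).\tag{2.10}$$

Normalise $f$ by $\int\cos\varphi\,f^2d\varphi=2$. If the quotient $Q/I$ of $f$ does not exceed that of the constant $1$, then $J=O(d^2/R^2)\to0$. By (2.10), $f(0)^2\to1$ and $\int vf^2d\varphi=\int v\,d\varphi+o(1)$. The derivative term in $Q$ is nonnegative and vanishes for $f=1$. Consequently
$$\inf\frac QI=\frac{p_0}{\rho_0R^2}\,\big[2(\Theta_\gamma-\Theta)+o(1)\big].$$
Since $p_0/(\rho_0R^2)\sim M^2/(2\Theta R^4)$ and $b\to1$, this is (2.7).

*Step 3: proof of (b) when $p_0\to0$.* From $u\le2C$ and $|rz|\le C$ one has $V\le64pC^2-\rho S^2$. By (2.9) and the monotonicity of $\rho$,
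$$\frac{pC^2}{\rho S^2}\le(1+o(1))\Big(\frac{p_0}{\rho_0}+\frac1{8\pi R^2\rho_0}\Big)\le(1+o(1))\Big(\frac{p_0}{\rho_0}+\frac1{2\Theta}\Big)\to0 .$$
Eventually $V<0$ throughout the fluid, and $f=1$ gives $Q<0$.

*Step 4: proof of (b) when $p_0\ge p_*$.* Now $S_0\ge\sqrt{8\pi p_*}\,R\to\infty$. Nothing is known about the deep interior, so the trial function will be confined to an outer layer.

Fix $p_1<\min(p_*/16,p_{\max})$ so small that $h_1=h(p_1)\le1/4$. Moving inwards from the surface, suppose that
$$h\le h_1,\qquad \tfrac12\le S/S_0\le2,\qquad r\ge R/2,\qquad \varphi\ge\pi/3 .$$
Then $dl=-r\,dh/(S\sin\varphi)$. By (2.4), both $|d\ln S/dh|$ and $|d\ln r/dh|$ are at most $C/(S\sin\varphi)\le2$. So $S$ and $r$ change by factors of at most $e^{1/2}<2$, and
$$\cos\varphi\le2\sqrt{p_1/p_*}<1/2 .$$
The supposed bounds therefore persist until $h=h_1$. In this layer $N\asymp1$, $z\asymp S_0/R$, and
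$$u=\frac{1+8\pi r^2p}{C+S\sin\varphi}\asymp\frac{1+R^2p}{S_0},\qquad z^2+\frac{4uz}r-8\pi p\ge\frac{S^2}{2r^2}.$$

Take $\zeta=1$ for $h\le h_1/2$. Let it decrease linearly in $h$ to zero at $h_1$, and vanish further in. Since $(\rho+p)dh=dp$, the negative term in (2.2) has modulus at least a constant times
$$\frac{S_0^3}{R^3}\int_0^{p(h_1/2)}\frac{dp}{(1+R^2p)^2}\asymp\frac{S_0^3}{R^5}.$$
The positive term is supported in $h_1/2\le h\le h_1$, where $\Gamma p\asymp1$ and $u\asymp R^2/S_0$. Its order is
$$\frac{S_0^2}{R^6}\cdot\frac{S_0^2}{R^2}\cdot\frac R{S_0}=\frac{S_0^3}{R^7}.$$
Hence $Q<0$ for large $R$. ∎

**Corollary.** *Under (E), the masses of stable singustars are bounded if and only if $\gamma\ge2$. More precisely:*

- *for $4/3<\gamma<2$ there are stable singustars of every sufficiently large mass;*
- *for $\gamma=2$ the threshold mass at large radii is $\sqrt{\pi K/8}$;*
- *for $2<\gamma<\infty$ the stable masses tend to zero as $R\to\infty$;*
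- *for $\gamma=\infty$ the stable radii are bounded.*

*Proof.* If $\gamma<2$ and $M$ is large, choose $R$ with $M_c(R)=2M$ and apply (a). If $\gamma\ge2$, then $M\to\infty$ forces $R\to\infty$ and $\Theta\asymp M^{2\nu}R^{2-4\nu}\to\infty$, so (b) applies. The second and third items follow from (2.8), with $\Theta_2=\pi/2$. For $\gamma=\infty$ one has $\Theta\asymp R^2$, which gives the last item. ∎

The ideal neutron gas of [2] has $\gamma=5/3$. Its singular stars can therefore exceed the Oppenheimer–Volkoff mass by any factor and remain stable, with $M_c\propto R^{1/3}$. These heavy stable stars are dilute, and their compactness tends to zero.

For Laguna's polytrope, the corollary proves that the stable masses have a finite supremum, which is at least $\sqrt{\pi K/8}$. The computations of [8] indicate equality, but equality is not proved here. Sec. 3.1 shows that it does not follow from (E) and $\gamma=2$ alone.

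The remaining polytropes are covered by the following analogue of the classical $4/3$ criterion.

**Proposition.** *A singustar with $1\le\Gamma\le4/3$ throughout is unstable.*

*Proof.* Take $f=1$ in (2.5). The first term of $V$ contributes nonpositively, and the third negatively. The second contributes $-8\int Hpz\,dl$, with $H=N^3E^2/(r^3u)$.

Write $pz=-\dot\Psi$, where $\Psi=\int_0^pp\,dp/(\rho+p)\ge0$ vanishes at both surfaces. The contribution becomes $-8\int\Psi\dot H\,dl$. By (2.1), $2z>-u/r$, and so
$$\frac{\dot H}H=2z+\frac{4\pi r(\rho+p)}u+\Big(\frac8\Gamma-3\Big)\frac ur>0 .$$
Thus $Q<0$. ∎

## 3 Interior solutions

### 3.1 Singular counterpart of Buchdahl's gaseous star

Buchdahl [14] found a regular star with $\rho=12\sqrt{p_Bp}-5p$. Choose the unit of length so that $288\pi p_B=1$, and put $q=\sqrt{8\pi p}$. Then
$$4\pi(\rho+p)=q(1-2q),\qquad \frac{d\rho}{dp}=\frac1q-5 .$$
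In the range $q<1/5$ this matter satisfies (E), with $\gamma=2$ and $K=2\pi$. It is causal for $q\le1/6$.

For $\eta>0$ let $a=e^\eta$, $\alpha=\cosh\eta$, $\beta=\sinh\eta$ and $\tau=\tanh\eta$. For $A>0$ and $0\le x\le\pi$, set
$$r=A+\alpha x+\beta\sin x,\qquad q=\frac{\beta\sin x}r,\qquad N^2=1-2q,\qquad dl=\frac{dx}N.\tag{3.1}$$
This is Buchdahl's functional form with an added constant $A$, which is zero for his star.

To verify (3.1), let a prime denote $d/dx$ and put $\psi=rN^2=A+\alpha x-\beta\sin x$. Then $u=Nr'>0$ and $z=N'$. The three equations (2.1) reduce, in order, to
$$q'=-NN',\qquad r'\psi'=1+\beta^2\sin^2x,\qquad r''=-rq,$$
and all three hold.

At the surfaces $u=a$ and $u=1/a$. So (3.1) is a singustar with
$$R=A+\pi\alpha,\qquad \mu=Aa\beta,\qquad \frac MR=\frac\tau{1+\tau},\qquad M=\frac\mu{a^2}+\frac\pi4(a-a^{-3}).\tag{3.2}$$

**Theorem 2.** *Suppose that $q<1/5$ throughout the star (3.1). It is stable if and only if*
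$$M<\frac\pi8\,(3a+a^{-3}),\qquad\text{equivalently}\qquad A<A_c:=\frac{\pi\alpha}2\Big(\tau+\frac1\tau-1\Big).\tag{3.3}$$
*It is unstable if $A>A_c$. Causal stable stars exist in this family for every compactness $0<M/R\le16/41$.*

*Proof.* The classical relation between neighbouring equilibria and zero modes will be used ([15]; see also [7], Sec. III C). It states that if $\delta m$ is the variation at fixed $r$ along a family of equilibria with one equation of state, then
$$\zeta_0=\frac{\delta m}{N(\rho+p)}$$
solves the Euler–Lagrange equation of $Q$ wherever $p>0$. Indeed, that equation is the linearised TOV equation under the substitution $\delta m=-4\pi r^2(\rho+p)\xi$.

Vary $\eta$ at fixed $\mu$. With partial derivatives taken at fixed $x$,
$$\delta m=\partial_\eta m-4\pi r^2\rho\,\partial_\eta r .$$
This function is analytic on $[0,\pi]$. At $x=0$ one has $m=-\mu$ and $m'=0$ for all $\eta$. Also $\partial_\eta r=-Aa/\beta$ and $(4\pi r^2\rho)'=A\beta$ there. Together with (3.2), this gives
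$$\delta m(0)=0,\qquad \delta m'(0)=aA^2>0,\qquad \delta m(\pi)=D:=\frac\pi4(3a+a^{-3})-2M .$$
Thus $\zeta_0$ is analytic and positive at $x=0$. At $x=\pi$ it has a simple pole if $D\ne0$, and it is analytic if $D=0$. Condition (3.3) says that $D>0$.

Write $Q=\int(P\zeta'^2-U\zeta^2)dx$ and $I=\int W\zeta^2dx$. For a fixed star, $P\asymp\sin^2x$ and $W\asymp\sin x$.

Suppose that $\zeta_0$ has a zero $x_0\in(0,\pi)$. It is simple, because the equation is regular there. Let $\zeta_1=\zeta_0$ for $x<x_0$ and $\zeta_1=0$ beyond. Integration by parts gives, for any Lipschitz $g$,
$$Q[\zeta_1+sg]=2s\,(P\zeta_0'g)(x_0)+s^2Q[g].$$
This is negative for suitable $g$ and $s$, so the star is unstable. Such a zero exists whenever $D<0$. If $D=0$, then $Q[\zeta_0]=0$, so the star is not stable.

Now let $D>0$. Keep $\lambda=A/A_c\in(0,1)$ fixed and decrease $\tau$ to zero. The ratio $A/\alpha$ increases, so the identity
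$$\frac q{1-q}=\frac{\tau\sin x}{A/\alpha+x}\tag{3.4}$$
shows that $q$ decreases at each $x$. Along this deformation the interior zeros of $\delta m$ are simple. None can pass through an endpoint, since $\delta m'(0)>0$ and $D>0$. Their number is therefore constant.

As $\tau\to0$, one has $R\to\infty$ and $\Theta\sim M\to\lambda\pi/2<\Theta_2$. By Theorem 1 these stars are stable, so they have no such zeros. Hence $\zeta_0>0$ on $[0,\pi)$ for the original star as well.

Put $\zeta=\zeta_0g$, so that $g(\pi)=0$. Since $P\zeta_0'/\zeta_0$ vanishes at both ends,
$$Q=\int_0^\pi P\zeta_0^2\,g'^2dx,\qquad P\zeta_0^2\asymp x^2,\qquad W\zeta_0^2\asymp\frac x{\pi-x}.$$
The Cauchy–Schwarz inequality gives $g(x)^2\le\mathrm{const}\cdot Q\,(\pi-x)/x$. Hence $I\le\mathrm{const}\cdot Q$, and $\omega_0^2>0$.

Finally, take $\tau=16/25$ and $A/\alpha=1.85$. Then $M/R=16/41$, and $A_c/\alpha=481\pi/800>1.88$, so (3.3) holds. The tangent to $\sin x$ at $x_1=2\pi/5$ gives
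$$\sin x\le\cos x_1\,(x+\tan x_1-x_1)<0.31\,(x+1.83)\qquad(0\le x\le\pi).$$
By (3.4), $q/(1-q)<0.64\cdot0.31<1/5$, that is, $q<1/6$. This star is causal and stable. The deformation used above preserves both properties and passes through every smaller compactness. ∎

The stars with $1/3<M/R\le16/41\approx0.390$ lie inside the light ring $r=3M$ of their exterior. The absence of stable models with light rings in [8, 9] therefore depends on the equation of state. The value $16/41$ also exceeds the numerically determined limits for regular causal fluid stars, which are $0.354$ with radial stability and $0.364$ without it [16].

### 3.2 The incompressible star

Consider the solution of [1], with the region of negative pressure replaced by vacuum. That negative central mass permits incompressible equilibria beyond the usual limits is known [3, 4, 17]. The concern here is their stability.

Incompressibility forces $\zeta$ to be constant. There is then a single radial mode, and the sign of $\omega_0^2$ is the sign of $Q[1]$, with the derivative term of (2.2) omitted.

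**Theorem 3.** *For any fixed density there is a sequence of stable incompressible singustars with $M\to\infty$ and $M/R\to1/2$.*

*Proof.* Choose units with $8\pi\rho/3=1$. Then $m=(r^3-r_0^3)/2$ for a constant $r_0>0$, and
$$u^2=1+\frac{r_0^3-r^3}r .$$
Equations (2.1) give $(\rho+p)N=\rho$ and $d(N/u)/dr=3r/(2u^3)$. Define
$$j(r)=\frac32\int_0^r\frac{\tilde r\,d\tilde r}{u^3},\qquad F(r)=\frac1u-j=\int_0^r\frac{u^2-1}{2\tilde ru^3}\,d\tilde r .$$
The solution with $N(R)=1$ is $N=u\,(F(R)+j)$.

The function $F$ increases on $(0,r_0)$. It then decreases, tending to $-\infty$ at the zero of $u$. So it has a unique zero $R_*>r_0$. For $r_0<R<R_*$ one has $N>0$, and $N<1$ exactly where $F(r)>F(R)$. This gives a singustar of finite pressure, whose inner radius $A<r_0$ satisfies $F(A)=F(R)$.

Eliminating $8\pi p$ from (2.2) by means of (2.1) gives
$$Q[1]=\rho\int_A^R\Big[(1-u^{-2})N^2-2rNN_r-r^2N_r^2\Big]\frac{dr}{r^4u}.$$
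Let $R\uparrow R_*$ with $r_0$ fixed. Then $A\to0$ and $F(R)=F(A)\asymp A^{1/2}$. As $r\to0$,
$$u\asymp r^{-1/2},\qquad ru_r/u\to-1/2,\qquad j,\ rj_r=O(r^{7/2}).$$
For small $r$ the integrand is therefore
$$\big(\tfrac74+o(1)\big)F(R)^2\,\frac u{r^4}+F(R)\,O(r^{-1})+O(1).$$
The first term contributes a positive amount of order $A^{-5/2}$. The other two terms and the rest of the interval contribute bounded amounts. Hence the star is stable for $R$ close enough to $R_*$.

It remains to let $r_0\to\infty$. The equation $F(R_*)=0$ reads
$$\int_0^{r_0}\frac{u^2-1}{2ru^3}\,dr=\int_{r_0}^{R_*}\frac{1-u^2}{2ru^3}\,dr .$$
On $[r_0/4,r_0/2]$ one has $u\asymp r_0$, so the left side is at least $\mathrm{const}/r_0$. The inequality $u(R_*)^2>0$ implies $R_*-r_0<1/r_0$. As $u$ is decreasing, the right side is at most $1/(2r_0^2u(R_*)^3)$. Thus $u(R_*)^3=O(1/r_0)$. Choosing $R$ close to $R_*$ for each $r_0$ gives stable stars with $R\to\infty$ and $2M/R\to1$. ∎

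Theorem 3 shows that the hypothesis $d\rho/dp>0$ cannot be removed from Theorem 1. Self-bound matter obeying (E), however stiff, has bounded stable radii, while strictly incompressible matter does not.

## A Appendix

**Equations (2.4).** The middle equation of (2.1) gives
$$(u+rz)^2=1+S^2,\qquad u+rz=\frac{1+u^2+8\pi r^2p}{2u}>0 .$$
Hence $u+rz=C$. Differentiating the same equation and using the other two yields
$$\dot z=4\pi(\rho+3p)-z^2-\frac{2uz}r .$$
It follows that
$$\dot C=\dot u+uz+r\dot z=r(8\pi p-z^2)=\frac{S^2\cos2\varphi}r,$$
which is the equation for $S$, since $C\dot C=S\dot S$.

With $q=\sqrt{8\pi p}$ one has $\dot q=-4\pi(\rho+p)z/q$. Therefore
$$\dot\varphi=\frac{q\dot z-z\dot q}{q^2+z^2}=q\Big[\frac{\rho+p}{2p}+\cos2\varphi-\frac{2u\sin\varphi}S\Big].$$
Substituting $q=S\cos\varphi/r$ and $u=C-S\sin\varphi$ gives the equation for $\varphi$.

**Equation (2.5).** The term of (2.2) linear in $z$ equals $4\int\dot p\,N^3\zeta^2r^{-3}u^{-1}dl$. Integrate it by parts, using $p=0$ at both ends and
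$$\frac d{dl}\ln\frac{N^3}{r^3u}=2z-\frac{3u}r+\frac{4\pi r(\rho+p)}u .$$
The square bracket in (2.2) is then replaced by
$$\Gamma p\,\dot\zeta^2-\frac{8pu}r\,\zeta\dot\zeta+\Big[\frac{12pu^2}{r^2}-\frac{8puz}r-(\rho+p)(z^2+8\pi p)\Big]\zeta^2 .$$
Completing the square, and using $\dot\zeta-4u\zeta/(\Gamma r)=E\dot f$ and $z^2+8\pi p=S^2/r^2$, gives (2.5). The function $1/\Gamma$ is bounded on each star, so the substitution $\zeta=Ef$ preserves the class of trial functions.
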